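# Double points of supersolvable line arrangements by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved the conjecture of Anzis and Tohăneanu that, in characteristic zero, a supersolvable arrangement of $n$ lines, not all concurrent, has at least $n/2$ double points. His proof uses the theory of free arrangements and multiarrangements. We give a one-page proof that uses only Lagrange interpolation and partial fractions. We interpolate the slopes of the lines and add up the residues of one coefficient.

## 1. Introduction

An *arrangement* is a finite set $\mathcal A$ of lines in the projective plane over a field $K$. It is a *pencil* if all its lines are concurrent. A *crossing point* is a point on at least two of the lines, and a *double point* is a point on exactly two. Let $n_2(\mathcal A)$ be the number of double points.

A crossing point $p$ is *modular* if every other crossing point is joined to $p$ by a line of $\mathcal A$. The arrangement is *supersolvable* if it has a modular point.

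**Theorem 1** (Abe [1, Theorem 1.3, Corollary 1.4, Theorem 3.7]). *Let $K$ have characteristic zero, and let $\mathcal A$ be a supersolvable arrangement that is not a pencil. Let $p$ be a modular point. Suppose that $m$ lines of $\mathcal A$ contain $p$ and $k$ lines do not. Then each of these $k$ lines contains a double point, and*
$$
n_2(\mathcal A)\ \ge\ k\cdot\max\{1,\,m-k+1\}\ \ge\ \max\{k,m\}\ \ge\ \frac{|\mathcal A|}{2}.
$$

**Previous work.** Anzis and Tohăneanu [3] proved $n_2(\mathcal A)\ge|\mathcal A|/2$ over $\mathbb R$, using the ordering of the field, and noted that the Böröczky arrangements attain the bound. They conjectured it over $\mathbb C$. They also reduced the conjecture to the claim that every line missing $p$ contains a double point. Hanumanthu and Harbourne [7] posed the weaker conjecture $n_2(\mathcal A)>0$ and proved special cases. Abe and Dimca [2] settled the case $k\le m$.

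Abe [1] proved the theorem in general, and I know of no other proof. His argument combines four results:

1. Supersolvable arrangements are free, with exponents $(1,m-1,k)$ [8, Theorem 4.58].
2. Abe's earlier theorems relate freeness to the number of crossing points on a line.
3. Ziegler's theorem restricts logarithmic derivations to a multiarrangement [10].
4. A rank two multiarrangement of $m$ lines, each of multiplicity two, has exponents $(m,m)$, by Solomon and Terao [9].

A variant in the same paper [1, Theorem 3.3] avoids item 2. It still needs item 1, Ziegler's restriction map and item 4.

**What is new.** The theorem is Abe's, and the contribution here is the proof in Sections 2 and 3. All four results are replaced by a computation with one explicit rational function of one variable. The proof uses no derivation modules, freeness or multiarrangements, and it quotes no result about arrangements. The reduction to a single line and the final count follow [3] and [1].

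Section 5 is independent of the rest. For completeness, it gives a short proof of Abe's companion theorem on adding a line to a free arrangement.

## 2. Interpolating the slopes

**Lemma 2.** *Over any field $K$, consider $k\ge2$ lines $y=\ell_i(x)=c_ix+d_i$ with distinct slopes $c_i$. Let $X$ be the set of $x$-coordinates of their crossing points. If $(a,0)$ is a crossing point for every $a\in X$, then $|X|=1$ in $K$.*

*Proof.* Let
$$
P(x,y)=\sum_{i=1}^k c_i\prod_{j\ne i}\frac{y-\ell_j(x)}{\ell_i(x)-\ell_j(x)} .
$$
This is a polynomial in $y$ of degree less than $k$, with coefficients in $K(x)$, and $P(x,\ell_i(x))=c_i$ for every $i$. Let $R(x)$ be its coefficient of $y^1$. Each denominator $\ell_i-\ell_j$ is a nonzero constant times $x-a$ for some $a\in X$, so all finite poles of $R$ lie in $X$.

**Step 1: at each $a\in X$, the function $R$ has a simple pole with residue $1$.**

Take the least integer $e\ge1$ such that the coefficients of $N=(x-a)^eP$ have no pole at $a$. Consider a point $(a,b)$ that lies on exactly $r$ of the lines. Each of these lines satisfies $\ell_i-b=c_i(x-a)$, so $y=\ell_i$ is a root of
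$$
N(x,y)-(x-a)^{e-1}(y-b).
$$
This polynomial in $y$ is therefore divisible by the product of the $r$ factors $y-\ell_i$. The product is monic with coefficients in $K[x]$, so the quotient has no pole at $a$. Setting $x=a$ gives
$$
N(a,y)\equiv
\begin{cases}
y-b&\text{if } e=1,\\
0&\text{if } e\ge2
\end{cases}
\pmod{(y-b)^r}.
\tag{1}
$$

Each of the $k$ lines passes through exactly one point of the form $(a,b)$. So if $e\ge2$, then $N(a,y)$ has at least $k$ roots, counted with multiplicity. Its degree is less than $k$, so $N(a,y)=0$. This contradicts the minimality of $e$. Hence $e=1$.

Now take $b=0$, where $r\ge2$ by hypothesis. By (1), the coefficient of $y$ in $N(a,y)$ is $1$. That is, $(x-a)R(x)$ has the value $1$ at $x=a$.

**Step 2: $xR(x)$ has the value $1$ at $x=\infty$.**

Put $t=1/x$. The function $xR(x)$ is the coefficient of $y$ in
$$
P(x,xy)=\sum_i c_i\prod_{j\ne i}\frac{y-c_j-d_jt}{c_i-c_j+(d_i-d_j)t}.
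$$
At $t=0$ this becomes the Lagrange polynomial of degree less than $k$ that takes the value $c_i$ at $y=c_i$ for every $i$. Since $k\ge2$, that polynomial is $y$.

**Conclusion.** By Step 1,
$$
R(x)=\sum_{a\in X}\frac1{x-a}+S(x)
$$
for some polynomial $S$. By Step 2, $xR(x)$ is finite at infinity, so $S=0$. The value of $xR(x)$ at infinity is then $|X|$, and Step 2 gives $|X|=1$ in $K$. $\square$

## 3. Proof of Theorem 1

We have $m\ge2$ because $p$ is a crossing point, and $k\ge1$ because $\mathcal A$ is not a pencil. Let $H\in\mathcal A$ be a line missing $p$.

**The line $H$ contains a double point.** Since $K$ is infinite, some line through $p$ does not belong to $\mathcal A$. Take it as the line at infinity. Choose affine coordinates in which $H$ is the $x$-axis and the lines of $\mathcal A$ through $p$ are the vertical lines $x=a_1,\dots,x=a_m$.

The $k$ lines missing $p$ are graphs $y=\ell_i(x)$. Since $p$ is modular, any two of them meet at an affine point on one of these vertical lines. So their slopes are distinct, and the set $X$ of $x$-coordinates of their crossing points is contained in $\{a_1,\dots,a_m\}$.

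Suppose that $H$ contains no double point. Then each point $(a_j,0)$ lies on a non-vertical line of $\mathcal A$ other than $H$. Hence $k\ge2$, $X=\{a_1,\dots,a_m\}$, and Lemma 2 applies. It gives $m=1$ in $K$, which is false in characteristic zero.

**Counting.** The line $H$ meets the lines through $p$ in $m$ distinct points. At most $k-1$ of these lie on another line missing $p$, and the rest are double points. So $H$ contains at least $\max\{1,m-k+1\}$ double points.

Two lines missing $p$ never meet in a double point, because their intersection also lies on a line of $\mathcal A$ through $p$. Summing over the $k$ choices of $H$ therefore gives
$$
n_2(\mathcal A)\ge k\cdot\max\{1,m-k+1\}.
$$
If $k\ge m$, the right side is $k$. If $k\le m$, it is $m+(k-1)(m-k)\ge m$. In both cases it is at least $\max\{k,m\}\ge(k+m)/2=|\mathcal A|/2$. $\square$

## 4. Remarks

**An example.** For the lines $y=0$, $y=x$ and $y=1-x$, one finds
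$$
R(x)=\frac1x+\frac1{x-1}-\frac1{x-\frac12}.
$$
The two crossings on the $x$-axis each contribute residue $1$. The residues must sum to $1$, so there has to be a further pole. It comes from the crossing $(\frac12,\frac12)$, which lies off the axis.

**Positive characteristic.** We may always enlarge $K$ to an infinite field. The proof then gives Theorem 1 whenever the characteristic does not divide $m-1$, in agreement with [1, Remark 3.1]. Some restriction is necessary: the arrangement of all lines over $\mathbb F_q$ has $m=q+1$ and no double points.

**Origin of the idea.** The vector field $\partial_x+P\,\partial_y$ is tangent to all $k$ lines. When one of them is the $x$-axis, the residues of $R$ are the Camacho–Sad indices of the field along it. The index theorem of Camacho and Sad [5] says that the indices along an invariant line in the complex projective plane sum to $1$. Combining this with the fact that a radial singularity has index $1$ is a familiar device in foliation theory; see for example [4]. Foliations are applied to other questions about line arrangements in [6].

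After its denominators are cleared, our field gives a logarithmic derivation of degree $m-1$, whose existence Abe obtains from freeness. The interpolation formula makes the field explicit, so neither freeness nor the index theorem is needed.

## 5. Complement: adding a line to a free arrangement

Nothing in this section is used for Theorem 1. The argument follows the outline of Abe's proof, with the results he quotes replaced by two direct computations. The first is a form of Terao's divisibility lemma from addition–deletion theory [8, §4.3]. The second is the part of the Solomon–Terao result that is needed.

Let $\mathcal B$ be an arrangement of $n$ lines. Let $D(\mathcal B)$ be the module of derivations $\theta$ of $K[x,y,z]$ such that $\alpha\mid\theta(\alpha)$ for the defining form $\alpha$ of each line. The arrangement is *free* if $D(\mathcal B)$ has a homogeneous basis $E,\theta_1,\theta_2$, where $E=x\partial_x+y\partial_y+z\partial_z$. Let $\delta_1\le\delta_2$ be the degrees of the coefficients of $\theta_1,\theta_2$. We use one standard fact: $\delta_1+\delta_2=n-1$ [8, §4.2].

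**Theorem 3** (Abe [1, Theorem 1.7]). *Let $K$ have characteristic zero and let $\mathcal B$ be free. Let $H\notin\mathcal B$ be a line such that $\mathcal B\cup\{H\}$ is not a pencil. Then $H$ contains a double point of $\mathcal B\cup\{H\}$.*

*Proof.* Choose coordinates in which $H=\{y=0\}$ and the lines of $\mathcal B$ meet $H$ exactly in the points $[a:0:1]$, $a\in X$. Put $s=|X|\ge2$, and let $r_a$ be the number of lines of $\mathcal B$ through $[a:0:1]$. Suppose that every $r_a\ge2$. Then $n=\sum_a r_a\ge2s$.

A line of $\mathcal B$ through $[a:0:1]$ has a defining form $\alpha=x-az-\lambda y$. For $\theta\in D(\mathcal B)$, the polynomial
$$
(x-az)\,\theta(y)-y\,\theta(x-az)
\tag{2}
$$
equals $\alpha\,\theta(y)-y\,\theta(\alpha)$, so it is divisible by $\alpha$. Hence (2) is divisible by the product $G_a$ of these $r_a$ forms. Note that $G_a\equiv(x-az)^{r_a}\pmod y$.

Setting $y=0$ shows that $\theta(y)|_{y=0}$ is divisible by $\prod_a(x-az)^{r_a-1}$, which has degree $n-s$. Thus $y\mid\theta(y)$ whenever $\theta$ has degree less than $n-s$. This applies to $\theta_1$, since $\delta_1<n/2\le n-s$.

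It cannot also apply to $\theta_2$. Otherwise $y\mid\theta(y)$ would hold for all $\theta\in D(\mathcal B)$, whereas it fails for $\theta=(\prod_aG_a)\partial_y$. So $\delta_2\ge n-s$, and therefore $\delta_1\le s-1$.

After subtracting a multiple of $E$ from $\theta_1$, we may assume $\theta_1(y)=0$. By (2), $G_a$ then divides $\theta_1(x-az)$. Let $u,w\in K[x]$ be $\theta_1(x)$ and $\theta_1(z)$ evaluated at $y=0$, $z=1$. Both have degree at most $s-1$, and $(x-a)^2$ divides $u-aw$ for every $a\in X$. So the polynomials
$$
u-xw\qquad\text{and}\qquad u'-xw'
$$
both vanish at the $s$ points of $X$.

The second has degree at most $s-1$, so $u'=xw'$. In characteristic zero this forces $\deg w\le s-2$. The first then also has degree at most $s-1$, so $u=xw$. Differentiating and comparing with $u'=xw'$ gives $w=0$, and hence $u=0$.

Thus $\theta_1=y\eta$ for some derivation $\eta$, and $\eta\in D(\mathcal B)$ because $H\notin\mathcal B$. This is impossible for a member of a basis of $D(\mathcal B)$. $\square$

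Abe combines Theorem 3 with his division theorem to show that divisionally free arrangements have a double point [1, Theorem 1.6]. That deduction is unchanged.
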